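\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\newtheorem{Cons}[Thm]{\indent Construction}
\newtheorem{Ques}[Thm]{\indent Question}
\renewcommand{\qedsymbol}{\textbf{q.e.d.}}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\BU}{\mathbb{U}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pH}{{}^{p}\!H}
\newcommand{\longto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\uHom}{\underline{\mathrm{Hom}}}

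\begin{document}

\title{Intermediate extensions as limits of Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the intersection complex of any quasi-projective variety in
characteristic zero is the image of an algebraic correspondence between relative
Chow motives. We then construct the intermediate extension of any Chow motive as
a limit of Chow motives, up to a universal constant factor. Modulo homological
equivalence, this limit has a universal property. No conjecture is assumed, and
there is no condition on the boundary. The cohomology of the factor is $\Q$ in
degree zero and vanishes in positive degrees. Its vanishing in negative degrees
remains open; it is equivalent to a weak form of the K\"unneth standard
conjecture. We finish with examples.

\medskip
\noindent Keywords: Chow motives, weight structures, motivated cycles, motivic
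intermediate extension, intersection motive, interior motive.
\end{abstract}

\noindent{\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14F42 (14C15,
14C25, 14F43, 14G35, 14M25).}

\tableofcontents

\section{Introduction}

This article constructs the intermediate extension of an arbitrary Chow motive,
along an arbitrary open immersion in characteristic zero, out of algebraic
cycles. In contrast to \cite{W1,W3}, nothing is assumed about the weights in the
boundary. In return, we have to allow a constant factor, which is the same for
all varieties.

Let us recall the problem. Let $j:U\hookrightarrow X$ be an open immersion with
complement $Z$, and let $M_U$ be a Chow motive over $U$. It extends to a Chow
motive $M$ over $X$. By the decomposition theorem, the Betti realization of $M$
splits as
\[
(\ast)\qquad B(M)\;\cong\; j_{!*}B(M_U)\oplus N\;,
\]
with $N$ supported on $Z$. If $U$ is smooth and dense and $M_U=\one_U$, the first
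summand is the intersection complex $IC_X$. One expects the projector $p$ onto
the first summand to come from an idempotent endomorphism of $M$. For projective
$X$, this would yield the \emph{intersection motive} of $X$.

Corti and Hanamura \cite{CH} deduced this expectation from the standard
conjectures together with Murre's conjectures. Unconditional results require
special geometry. They cover Kuga--Sato families \cite{S}, surfaces and semismall
resolutions \cite{CM1}, motives of Abelian type and Shimura varieties
\cite{W2,Va}, and boundaries without weights $0$ and $1$ \cite{W3}. For general
$X$, it is known that $p$ can be chosen \emph{motivated} in the sense of Andr\'e
\cite{CM2}, and that $(\ast)$ holds for perverse Nori motives \cite{IM}. Both
theories admit morphisms which are not known to come from algebraic cycles.

Our first main result, Theorem~\ref{finite}, says that on perverse cohomology,
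$p$ becomes algebraic after multiplication by a non-zero algebraic class. More
precisely, there are a Chow motive $Q$ over the base field, a morphism
$\phi:\one\to Q$ with non-zero cohomology class, and a morphism of Chow motives
\[
f:M\longto M\otimes Q
\]
inducing $p\otimes\phi$ on perverse cohomology. Thus \emph{$IC_X$ is always the
image of an algebraic correspondence}. Similarly, for projective $X$, each group
$IH^n(X)$ is the image of an algebraic correspondence between smooth projective
varieties (Corollary~\ref{interior}).

To pass from a correspondence to an object, we organize all these denominators
into one sequence $\one=U_0\to U_1\to\cdots$ of Chow motives over the base field
(Theorem~\ref{U}). Write $U_\infty$ for its homotopy colimit, and $\CO$ for the
cohomology of $U_\infty$. Then
\[
\CO^r=0\quad\text{for } r>0\;,\qquad\text{and}\qquad \CO^0=\Q\;.
\]
Our second main result is Theorem~\ref{limit}. For every $j$ and every $M_U$, the
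motive $M_U\otimes U_\infty$ extends to a homotopy colimit $J$ of Chow motives
over $X$ such that
\[
B(J)\;\cong\; j_{!*}B(M_U)\otimes\CO\;.
\]
No contribution supported on $Z$ survives. Modulo homological equivalence, the
construction solves a universal problem. This gives uniqueness, functoriality and
a decomposition theorem (Theorem~\ref{sharp}, Corollary~\ref{dec}). It also gives
an \emph{interior motive} with no hypothesis on weights
(Corollary~\ref{interior}).

These results fall short of the conjecture of Corti and Hanamura in three ways.
We do not prove that $\CO$ vanishes in negative degrees. The objects we construct
are not known to be constructible. Their uniqueness and functoriality are only
established modulo homological equivalence. Section~\ref{crit} measures the gap.
The equality $\CO=\Q$ holds if and only if the K\"unneth projectors become
algebraic after multiplication by non-zero algebraic classes. The sequence
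$(U_n)$ is homologically equivalent to $\one$ if and only if the Lefschetz
standard conjecture holds.

The proofs rest on two observations, made in Section~\ref{def}. First, a subspace
of the cohomology of a Chow motive is the image of an algebraic correspondence if
and only if it is the kernel of one. Such subspaces are therefore stable under
all operations of linear algebra. Second, hard Lefschetz expresses the
\emph{filtration} by cohomological degree through these operations, and on the
graded pieces, the same is then true of the inverse Lefschetz operator. The
\emph{grading} itself is not reached in this way, and this is the only source of
the negative degrees in $\CO$. Weight structures carry the result from a point to
an arbitrary base.

The first observation is a concrete form of O'Sullivan's theorem on super
Tannakian hulls \cite{O}, and the idea of using non-zero morphisms as
denominators is his. We include a short direct proof. Related Abelian envelopes
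of Grothendieck motives, and their comparison with Andr\'e's motives, are studied
in \cite{Sch,BK}. The shape of Theorem~\ref{limit} has an antecedent in the work
of Tubach \cite{Tu}, who follows a method of Ayoub and describes Nori motives as
modules over an algebra in Voevodsky's category. That algebra is not known to be
a limit of Chow motives. What is new here, to our knowledge, is the construction
by means of Chow motives, the computation of $\CO$ in non-negative degrees, and
the consequences for the intermediate extension.

Section~\ref{ex} contains examples. For the closure in a toric variety of a
general complete intersection with prescribed monomials, the factor can be
dropped, and $IC_X$ is the realization of a Chow motive. For Shimura varieties of
$PEL$-type, we obtain a Hecke-equivariant interior motive, up to the factor, for
all coefficients.

\medskip

\textbf{Conventions}: We fix a countable subfield $k$ of $\mathbb C$. This is no
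restriction, since every complex variety is defined over such a field. Schemes
are quasi-projective over $k$, and $a$ denotes structure morphisms. Coefficients
are rational.

We write $DM(X)$ for the category of Beilinson motives, and $DM_c(X)$ for its
constructible part \cite{CD}. The latter carries the motivic weight structure
\cite{Bo,H}, normalized as in \cite{W3}, whose heart $CHM(X)$ is the category of
Chow motives. Put $M\{m\}:=M(m)[2m]$, and $h(Y):=a_*\one_Y$ for smooth projective
$Y$. For $M\in DM(X)$ and $P\in DM(k)$, we write $M\otimes P$ for
$M\otimes a^*P$. If $P$ is a Chow motive, then $-\otimes P$ is weight exact,
because smooth inverse images and proper direct images are.

The Betti realization $B:DM(X)\to D(X(\mathbb C),\Q)$ is monoidal and commutes
with direct sums. On constructible objects, it commutes with the six operations
\cite{Ay}. We identify $D(\Q)$ with the category of graded vector spaces, with
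the Koszul sign rule, and write $H(C)=\bigoplus_nH^n(C)$ for $B(C)$ if
$C\in DM(k)$. We denote by $\CH(X)$ the quotient of $CHM(X)$ by the ideal of
morphisms killed by $B$.

We use the following facts on the Abelian category $\CM(X)$ of perverse Nori
motives.
\begin{enumerate}
\item[(N1)] There is a faithful exact functor from $\CM(X)$ to perverse sheaves.
On $DM_c(X)$, the functor $B$ factors through a functor
$R:DM_c(X)\to D^b(\CM(X))$. Both $R$ and the forgetful functor commute with the
six operations \cite{IM,Te,Tu}.
\item[(N2)] Objects of $\CM(X)$ have weight filtrations, morphisms are strict,
and pure objects are semi-simple. If $M$ is of weights $\ge w$ (resp.\ $\le w$),
then $\pH^nR(M)$ is of weights $\ge n+w$ (resp.\ $\le n+w$). If $M$ is a Chow
motive, then $R(M)\cong\bigoplus_n\pH^nR(M)[-n]$ \cite[Sect.~6]{IM}, \cite{Tu}.
\item[(N3)] For $Y$ smooth and projective, the morphisms $\Q\to H^{2c}(Y)(c)$ in
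$\CM(k)$ are Andr\'e's motivated classes \cite[Thm.~6.4.1]{Ar}. These are the
sums of classes $pr_{Y*}(\alpha\cup\star\beta)$, where $Y'$ is smooth and
projective, $\alpha$ and $\beta$ are algebraic classes on $Y\times Y'$, and
$\star$ is the Lefschetz involution \cite{A}. In each degree, $\star$ is a hard
Lefschetz isomorphism or the inverse of one.
\end{enumerate}
A morphism between Betti realizations is called \emph{motivated} if it comes from
a morphism in $D^b(\CM(X))$. For $C\in DM_c(k)$, this applies to classes in
$H^0(C)$ and to linear forms on $H^0(C)$. A \emph{sub-motive} of $H^n(C)$ is a
subspace underlying a sub-object in $\CM(k)$. We denote an object of
$D^b(\CM(X))$ and its underlying complex by the same letter.

\section{Images and kernels of algebraic correspondences}
\label{def}

In this section, all Chow motives are over $k$. They form a rigid tensor
category, and $H$ is a tensor functor on it.

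\begin{Def}
Let $P$ be a Chow motive. A graded subspace of $H(P)$ is \emph{definable} if it
is the image of $H(g)$, for some morphism of Chow motives $g:P'\to P$.
\end{Def}

\begin{Thm}\label{key}
Let $P$ be a Chow motive, and $S$ a sub-motive of $H^n(P)$. Then the subspace
$S\oplus H^{>n}(P)$ of $H(P)$ is definable.
\end{Thm}

We need the following substitute for Cramer's rule.

\begin{Prop}[{cf.~\cite{O}}]\label{cramer}
A graded subspace of $H(P)$ is definable if and only if it is the kernel of
$H(h)$, for some morphism of Chow motives $h:P\to P''$.
\end{Prop}

\begin{proof}
Let $S$ be the image of $H(g)$, for $g:P'\to P$. Let $r$ and $s$ be the
dimensions of its even and odd parts. Let $\rho$ be the rectangular Young diagram
with $r+1$ rows and $s+1$ columns, and put $d:=(r+1)(s+1)$. By
\cite[Cor.~1.9]{D}, the irreducible representation $V_\mu$ of the symmetric group
$\mathfrak S_m$ occurs in $S^{\otimes m}$ if and only if the diagram $\mu$ does
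not contain $\rho$.

Let $e\in\Q[\mathfrak S_d]$ be the central idempotent attached to $\rho$. By
duality, the morphism
\[
e\circ(g^{\otimes(d-1)}\otimes\id_P):P'^{\,\otimes(d-1)}\otimes P\longto P^{\otimes d}
\]
corresponds to a morphism
$h:P\to(P'^{\,\otimes(d-1)})^\vee\otimes P^{\otimes d}$. A homogeneous element $v$
of $H(P)$ is killed by $H(h)$ if and only if
\[
e\cdot\bigl(S^{\otimes(d-1)}\otimes v\bigr)=0\;.
\]
This holds for $v\in S$, since $V_\rho$ does not occur in $S^{\otimes d}$.

Suppose that $v\notin S$. Then the sum $W$ of the subspaces
$S^{\otimes b}\otimes v\otimes S^{\otimes(d-1-b)}$, $0\le b\le d-1$, is direct.
Hence $W$ is the representation of $\mathfrak S_d$ induced from the
representation $S^{\otimes(d-1)}$ of $\mathfrak S_{d-1}$. The restriction of
$V_\rho$ to $\mathfrak S_{d-1}$ is $V_{\rho'}$, where $\rho'$ is $\rho$ with its
corner removed. Now $V_{\rho'}$ occurs in $S^{\otimes(d-1)}$, so $eW\ne0$ by
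Frobenius reciprocity. Since $e$ is central and $S^{\otimes(d-1)}\otimes v$
generates $W$, the element $v$ is not killed by $H(h)$.

Thus every image is a kernel. Applying this to dual motives and taking
annihilators, we see that every kernel is an image.
\end{proof}

\begin{Cor}\label{closure}
Definable subspaces are stable under finite sums and intersections, direct sums,
tensor products, the twists $\{m\}$, and images and pre-images under morphisms of
Chow motives.
\end{Cor}

\begin{proof}
For intersections and pre-images, write the subspaces as kernels. For the other
operations, write them as images.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{key}]
We use Corollary~\ref{closure} throughout.

\emph{Step 1: the subspaces $H^{\ge n}(P)$ are definable.} We may assume that
$P=h(Y)$, with $Y$ smooth and projective of pure dimension $d$. Let
$L:P\to P\{1\}$ be multiplication by an ample class. We claim that
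\[
H^{\ge d+t}(Y)=\sum_{c\,\ge\,\max(0,-t)}\ker L^{c+1}\cap\im L^{c+t}\;.
\]
By hard Lefschetz, $H(Y)$ is a direct sum of strings $v,Lv,\ldots,L^mv$, with $v$
primitive of degree $d-m$. The element $L^bv$ lies in the term of index $c$ if
and only if $m-b\le c\le b-t$. An index $c\ge\max(0,-t)$ with this property
exists if and only if $2b-m\ge t$, that is, if and only if $L^bv$ has degree at
least $d+t$. This proves the claim. The right hand side is a finite sum of
definable subspaces.

\emph{Step 2: if $x\in H^0(P)$ is motivated, then $\Q x\oplus H^{>0}(P)$ is
definable.} Call a linear map $u:H^0(P_1)\to H^0(P_2)$ \emph{good} if
\[
\Gamma(u):=\mathrm{graph}(u)\oplus H^{>0}(P_1\oplus P_2)
\]
is definable. For a morphism $g:P_1\to P_2$, the map $H^0(g)$ is good. Indeed,
$\Gamma(H^0(g))$ is the intersection of $H^{\ge0}(P_1\oplus P_2)$ with the
pre-image of $H^{>0}(P_2)$ under $(y_1,y_2)\mapsto y_2-g(y_1)$. The inverse of a
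good bijection is good, by symmetry. The composition $vu$ of good maps is good,
because $\Gamma(vu)$ is a projection of
\[
\{(y_1,y_2,y_3)\;:\;(y_1,y_2)\in\Gamma(u),\ (y_2,y_3)\in\Gamma(v)\}\;.
\]
The sum $u+v$ of good maps is good, because $\Gamma(u+v)$ is the image of
\[
\{(y_1,y_2,y_3)\;:\;(y_1,y_2)\in\Gamma(u),\ (y_1,y_3)\in\Gamma(v)\}
\]
under $(y_1,y_2,y_3)\mapsto(y_1,y_2+y_3)$.

By (N3), the map $H^0(\one)\to H^0(P)$, $1\mapsto x$, is a sum of compositions of
maps $H^0(g)$ and of inverses of bijective maps $H^0(g)$. It is therefore good.
Projecting to $H(P)$ proves Step~2.

\emph{Step 3.} By semi-simplicity, $S$ is the image of a motivated endomorphism
$x$ of $H(P)$, which vanishes in degrees different from $n$. Regard $x$ as a
motivated class in $H^0(P\otimes P^\vee)$. Take the image of
\[
\bigl(\Q x\oplus H^{>0}(P\otimes P^\vee)\bigr)\otimes H^{\ge n}(P)
\]
under the evaluation $P\otimes P^\vee\otimes P\to P$, and add $H^{>n}(P)$. The
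result is $S\oplus H^{>n}(P)$. It is definable by Steps~1 and~2.
\end{proof}

\begin{Cor}\label{image}
Let $S$ be a sub-motive of $H^n(P)$, for a Chow motive $P$.

\noindent(a)~There is a morphism $g$ of Chow motives such that $H^m(g)=0$ for
$m\ne n$, and such that the image of $H^n(g)$ is isomorphic to $S$ in $\CM(k)$.

\noindent(b)~There are morphisms of Chow motives $\cdots\to P_1\to P_0$ inducing
an exact sequence
\[
\cdots\longto H(P_1)\longto H(P_0)\longto S[-n]\longto0\;.
\]
\end{Cor}

\begin{proof}
Choose $g_0:P_0\to P$ with image $S\oplus H^{>n}(P)$, and $h:P\to P''$ with
kernel $H^{>n}(P)$. Then $g:=hg_0$ satisfies~(a). By Proposition~\ref{cramer},
the kernel of $H(g)$ is the image of some $P_1\to P_0$, whose kernel is the image
of some $P_2\to P_1$, and so on.
\end{proof}

\section{The universal factor}
\label{univ}

\begin{Def}
A \emph{pointed motive} is a pair $(Q,\lambda)$, where $Q\in CHM(k)$, and
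$\lambda$ is a motivated linear form on $H^0(Q)$. We extend $\lambda$ by zero to
$H(Q)$. A morphism $(Q,\lambda)\to(Q',\lambda')$ is a morphism $g:Q\to Q'$ in
$\CH(k)$ with $\lambda'\circ H(g)=\lambda$.

Let $A,A'\in DM_c(X)$. The \emph{leading term} of a morphism $z:A\to A'\otimes Q$
is the motivated morphism $(\id\otimes\lambda)\circ B(z):B(A)\to B(A')$.
\end{Def}

\begin{Thm}\label{U}
There is a sequence of pointed motives
\[
(\one,\id)=(U_0,\lambda_0)\longto(U_1,\lambda_1)\longto(U_2,\lambda_2)\longto\cdots
\]
with the following properties. Write $\BU$ for the ind-object of $\CH(k)$ it
defines, and put $\CO:=\varinjlim H(U_n)$ and $\lambda:=\varinjlim\lambda_n$.

\noindent(a)~For every $P\in CHM(k)$, the leading term is a bijection from
$\varinjlim\Hom_{\CH(k)}(\one,P\otimes U_n)$ to the space of motivated classes in
$H^0(P)$.

\noindent(b)~We have $\CO^r=0$ for $r>0$, and $\lambda:\CO^0\to\Q$ is bijective.

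\noindent(c)~The ind-object $\BU$ is a commutative algebra with unit $U_0\to\BU$,
and $\lambda:\CO\to\Q$ is multiplicative.
\end{Thm}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(\dagger)$] Let $(Q,\lambda)$ be a pointed motive, and $S\subset H(Q)$ a
definable subspace killed by $\lambda$. Then there is a morphism of pointed
motives $h:(Q,\lambda)\to(Q',\lambda')$ killing $S$.
\end{enumerate}
Indeed, Proposition~\ref{cramer} gives $h:Q\to Q'$ with kernel exactly $S$. So
$\lambda$ factors through the image of $H^0(h)$. By semi-simplicity, it extends
to a motivated form $\lambda'$ on $H^0(Q')$.

The category $\mathcal I$ of pointed motives is filtered. Two objects map to
their direct sum. Two parallel morphisms $g_1,g_2$ are equalized by applying
$(\dagger)$ to the image of $H(g_1-g_2)$. Since $k$ is countable, $\mathcal I$ is
equivalent to a countable category. It therefore admits a cofinal sequence, which
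we may start at $(\one,\id)$.

(a): By definition, $\mathcal I$ is the category of elements of the functor
sending $Q$ to the space of motivated forms on $H^0(Q)$. Hence $\BU$ represents
this functor. Evaluate at $Q=P^\vee$.

(b): By Theorem~\ref{key}, the sum of $H^{>0}(U_n)$ and the kernel of $\lambda_n$
on $H^0(U_n)$ is definable. By $(\dagger)$, it maps to zero in the colimit of $H$
over $\mathcal I$, which is $\CO$. The form $\lambda$ is non-zero because
$\lambda_0$ is.

(c): A morphism $\BU^{\otimes m}\to\BU$ is the same as a compatible system of
motivated forms on the spaces $H^0(U_n^{\otimes m})$. The forms
$\lambda_n\otimes\lambda_n$ define the product $\mu$. In each axiom for a
commutative unital algebra, both sides correspond to the same system
$(\lambda_n^{\otimes m})_n$.
\end{proof}

We fix morphisms $U_n\to U_{n+1}$ in $CHM(k)$ representing the transition maps.
We write $\phi_n:\one\to U_n$ for their composition, and $U_\infty\in DM(k)$ for
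the homotopy colimit of the sequence. Thus $H(U_\infty)=\CO$. The class of
$\phi_n$ is non-zero, since $\lambda_n$ maps it to $1$.

\begin{Rem}
In classical terms, parts~(a) and~(b) imply the following. For any motivated
class $x\in H^{2c}(Y)$, there are a smooth projective $Y'$ and a non-zero
algebraic class $\phi$ on $Y'$, such that $x\times\phi$ is congruent to an
algebraic class modulo $H^{>2c}(Y)\otimes H(Y')$.
\end{Rem}

Weight structures allow us to extend part~(a) to any base.

\begin{Prop}\label{rel}
Let $A\in DM_c(X)$ be of weights $\le0$, and $A'\in DM_c(X)$ of weights $\ge0$.

\noindent(a)~Every motivated morphism $B(A)\to B(A')$ is the leading term of a
morphism $A\to A'\otimes U_n$, for some $n$.

\noindent(b)~If the leading term of $z:A\to A'\otimes U_n$ is zero, then for
$m\gg n$, the induced morphism $A\to A'\otimes U_m$ is killed by $B$.
\end{Prop}

\begin{proof}
Put $C:=a_*\uHom(A,A')\in DM_c(k)$. For $P\in CHM(k)$ and $t>0$, we have
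$\Hom(P[-t],C)=\Hom(A\otimes P,A'[t])=0$. Hence $C$ is of weights $\ge0$. As
$U_n$ is dualizable, $\Hom(A,A'\otimes U_n)=\Hom(\one,C\otimes U_n)$. By (N1),
this identification is compatible with $R$ and $B$. We may therefore replace $X$
by $\mathrm{Spec}\,k$, and $(A,A')$ by $(\one,C)$.

Choose a weight filtration $C_0\to C\to C'[1]$, with $C_0$ of weights $\le0$ and
$C'$ of weights $\ge0$. Then $C_0$ is an extension of $C$ by $C'$, hence a Chow
motive. It has two properties.
\begin{enumerate}
\item[(i)] Every morphism from a Chow motive to $C$ lifts to $C_0$. This follows
from orthogonality.
\item[(ii)] The image of $H^r(C_0)\to H^r(C)$ is $W_rH^r(C)$. Indeed, $H^r(C_0)$
is pure of weight $r$, and $H^{r+1}(C')$ is of weights $\ge r+1$.
\end{enumerate}
The same construction, applied to $C'$, gives a Chow motive $C_1$ and a morphism
$C_1\to C'$. By strictness, $H^r(C')$ and $W_rH^r(C')$ have the same image in
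$H^r(C_0)$. By (ii) for $C'$, the sequence
\[
H(C_1)\longto H(C_0)\longto H(C)
\]
is therefore exact.

(a): A motivated class in $H^0(C)$ lies in $W_0H^0(C)$. By (ii) and
semi-simplicity, it lifts to a motivated class in $H^0(C_0)$. Apply
Theorem~\ref{U}~(a).

(b): Apply (i) to the morphism $U_n^\vee\to C$ given by $z$. We get a lift
$z_0:\one\to C_0\otimes U_n$ of $z$. The leading term of $z_0$ maps to zero in
$H^0(C)$. By exactness and semi-simplicity, it is the image of a motivated class
in $H^0(C_1)$. That class is the leading term of some
$z_1:\one\to C_1\otimes U_m$, $m\ge n$. By the injectivity in
Theorem~\ref{U}~(a), and after increasing $m$, the images of $z_0$ and $z_1$ in
$H^0(C_0\otimes U_m)$ agree. Since $H(C_1)\to H(C)$ is zero, the image of $z$ in
$H^0(C\otimes U_m)$ is zero.
\end{proof}

\section{Intermediate extension and interior motive}
\label{ext}

Let $j:U\hookrightarrow X$ be an open immersion with complement
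$i:Z\hookrightarrow X$, and let $M_U\in CHM(U)$. Choose $M\in CHM(X)$ with
$j^*M=M_U$ \cite[Construction~2.3]{W3}. Put
\[
j_{!*}R(M_U):=\bigoplus_n\bigl(j_{!*}\,\pH^nR(M_U)\bigr)[-n]\;,
\]
and write $j_{!*}B(M_U)$ for the underlying complex. By (N2), we may fix a
decomposition
\[
R(M)=j_{!*}R(M_U)\oplus N\;,
\]
with $N$ supported on $Z$. Let $p\in\End(B(M))$ be the projector onto the first
summand. It is motivated. Here are our main results.

\begin{Thm}\label{finite}
For $n\gg0$, there is a morphism $f:M\to M\otimes U_n$ in $CHM(X)$ such that
$j^*f=\id\otimes\phi_n$, and such that
\[
\pH^rB(f)=\pH^r\bigl(p\otimes B(\phi_n)\bigr)\qquad\text{for all } r\;.
\]
In particular, the image of $\pH^rB(f)$ is isomorphic to $j_{!*}\,\pH^rB(M_U)$.
\end{Thm}

\begin{Thm}\label{limit}
There is a sequence $F_0\to F_1\to\cdots$ in $CHM(X)$, whose homotopy colimit
$J\in DM(X)$ satisfies
\[
j^*J\cong M_U\otimes U_\infty\qquad\text{and}\qquad
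B(J)\cong j_{!*}B(M_U)\otimes\CO\;.
\]
Functorially in $M'\in CHM(X)$, the space $\varinjlim\Hom_{\CH(X)}(M',F_s)$ is the
space of motivated morphisms $B(M')\to j_{!*}B(M_U)$.
\end{Thm}

We first work modulo homological equivalence.

\begin{Def}
Denote by $\CP(X)$ the category whose objects are the direct factors of objects
$R(M')$, $M'\in CHM(X)$, and whose morphisms are the motivated morphisms of the
underlying complexes. For $K\in\CP(X)$, define a contravariant functor $K^\sharp$
on $\CH(X)$ by
\[
K^\sharp(M'):=\Hom_{\CP(X)}(R(M'),K)\;.
\]
\end{Def}

The assignment $K\mapsto K^\sharp$ is an additive, faithful functor. We identify
ind-objects with the functors they represent, and extend $B$ to a functor from
ind-objects of $\CH(X)$ to ind-objects of $D^b_c(X(\mathbb C),\Q)$.

\begin{Thm}\label{sharp}
(a)~For $M'\in CHM(X)$, we have $R(M')^\sharp=M'\otimes\BU$.

\noindent(b)~For $K\in\CP(X)$, the functor $K^\sharp$ is an ind-object of
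$\CH(X)$, and $B(K^\sharp)\cong K\otimes\CO$.
\end{Thm}

\begin{proof}
Part~(a) is Proposition~\ref{rel} for two Chow motives.

(b): Let $K$ be the image of a motivated projector $\pi$ of $B(M')$. Then
$K^\sharp$ is the image of the projector $\pi^\sharp$ of $M'\otimes\BU$. A direct
factor of an ind-object is an ind-object.

Let $\tilde\pi:M'\to M'\otimes\BU$ be the morphism with leading term $\pi$. Since
$\lambda$ is multiplicative, composition with
$(\id\otimes\mu)\circ(\tilde\pi\otimes\id)$ acts on leading terms as composition
with $\pi$. Therefore
\[
\pi^\sharp=(\id\otimes\mu)\circ(\tilde\pi\otimes\id)\;.
\]
In particular, $B(\pi^\sharp)$ belongs to the ring $\mathcal A$ of $\CO$-linear
endomorphisms of $B(M')\otimes\CO$. Put $E^r:=\Hom(B(M'),B(M')[r])$. By
Theorem~\ref{U}~(b),
\[
\mathcal A=\Hom\bigl(B(M'),B(M')\otimes\CO\bigr)
=E^0\oplus\bigoplus_{r>0}E^r\otimes\CO^{-r}\;.
\]
The ring $\mathcal A$ is graded by $r$, and $E^r=0$ for $r\gg0$. So the terms
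with $r>0$ form a nilpotent ideal. The idempotents $e_1:=\pi\otimes1$ and
$e_2:=B(\pi^\sharp)$ are congruent modulo this ideal. Hence
\[
w:=e_1e_2+(1-e_1)(1-e_2)
\]
is a unit, and $we_2w^{-1}=e_1$. Thus $w$ maps $B(K^\sharp)$ isomorphically onto
$K\otimes\CO$.
\end{proof}

Next, we lift the projector $p^\sharp$ to Chow motives, keeping control of its
restriction to $U$.

\begin{Cons}\label{cons}
The projector $1-p$ factors through $N$, which is supported on $Z$. By
adjunction, it is the composition of a motivated morphism
$B(i_*i^*M)\to B(i_*i^!M)$ with the realizations of $M\to i_*i^*M$ and
$i_*i^!M\to M$. Now $i_*i^*M$ is of weights $\le0$, and $i_*i^!M$ is of weights
$\ge0$. Proposition~\ref{rel}~(a) yields an integer $m$ and a morphism
\[
q:M\longto i_*i^*M\longto i_*i^!M\otimes U_m\longto M\otimes U_m
\]
with leading term $1-p$. By construction, $j^*q=0$ in $CHM(U)$.

We define integers $0=n_0<n_1<\cdots$ inductively, and put
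$F_s:=M\otimes U_{n_s}$. Given $n_s$, choose $n_{s+1}$ and a morphism
$\mu_s:U_m\otimes U_{n_s}\to U_{n_{s+1}}$ in $CHM(k)$ representing the product of
$\BU$. Let $\iota_s:F_s\to F_{s+1}$ be induced by the transition maps of $(U_n)$,
and put
\[
f_s:=\iota_s-(\id\otimes\mu_s)\circ(q\otimes\id):F_s\longto F_{s+1}\;.
\]
Then $j^*f_s=j^*\iota_s$. If $c_s:F_s\to M\otimes\BU$ denotes the canonical
morphism, then
\[
(1)\qquad c_{s+1}f_s=p^\sharp c_s\;.
\]
As $p^\sharp$ is idempotent, (1) implies
$c_{s+1}f_sf_{s-1}=c_{s+1}\iota_sf_{s-1}$ for $s\ge1$. By increasing $n_{s+1}$ at
each step, we can therefore arrange that
\[
(2)\qquad f_sf_{s-1}=\iota_sf_{s-1}\quad\text{in } \CH(X)\;.
\]
\end{Cons}

\begin{proof}[Proof of Theorem~\ref{finite}]
We use the notation of the proof of Theorem~\ref{sharp}, with $M'=M$ and $\pi=p$.
Put
\[
\bar E^r:=\bigoplus_t\Hom\bigl(\pH^tB(M),\pH^{t+r}B(M)\bigr)\;.
\]
Passage to perverse cohomology is a ring homomorphism from $\mathcal A$ to
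$\bar{\mathcal A}:=\bigoplus_r\bar E^r\otimes\CO^{-r}$. There are no non-zero
morphisms, in either direction, between an intermediate extension from $U$ and a
perverse sheaf supported on $Z$. Hence the image of $e_1=p\otimes1$ in
$\bar{\mathcal A}$ is central. Since $e_2$ is conjugate to $e_1$, the two have
the same image in $\bar{\mathcal A}$.

For $n\ge m$, let $f:M\to M\otimes U_n$ be the difference of $\id\otimes\phi_n$
and the morphism induced by $q$. Then $j^*f=\id\otimes\phi_n$, and the leading
term of $f$ is $p$. The effects of $B(f)$ and of $p\otimes B(\phi_n)$ on perverse
cohomology are two elements of $\bigoplus_r\bar E^r\otimes H^{-r}(U_n)$. The
colimit of these spaces is $\bar{\mathcal A}$, and there the two elements become
the images of $e_2$ and $e_1$. They are thus equal for $n\gg0$. The last claim
follows because $B(\phi_n):\Q\to H(U_n)$ is split injective.
\end{proof}

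\begin{proof}[Proof of Theorem~\ref{limit}]
Take the sequence $(F_s,f_s)$ of Construction~\ref{cons}. Its restriction to $U$
is a subsequence of $(M_U\otimes U_n)_n$. Hence $j^*J\cong M_U\otimes U_\infty$.

Put $K:=j_{!*}R(M_U)$. By (1), the morphisms $p^\sharp c_s:F_s\to K^\sharp$ are
compatible with the $f_s$. For $M'\in CHM(X)$, they induce a map
\[
\varinjlim_{f_s}\,\Hom_{\CH(X)}(M',F_s)\longto K^\sharp(M')\;.
\]
It is surjective, since every morphism $M'\to M\otimes\BU$ factors through some
$c_s$. Let $z:M'\to F_s$ satisfy $p^\sharp c_sz=0$. By (1), we have
$\iota_t\cdots\iota_{s+1}f_sz=0$ for $t\gg s$. By (2), this morphism equals
$f_t\cdots f_{s+1}f_sz$. So the map is injective as well, and $(F_s,f_s)$
represents $K^\sharp$.

By Theorem~\ref{sharp}~(b), the ind-object $(B(F_s))_s$ is isomorphic to
$K\otimes\CO$. Regard $K\otimes\CO$ as a direct sum of shifts of $K$ in
$D(X(\mathbb C),\Q)$. The compatible morphisms $B(F_s)\to K\otimes\CO$ then
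extend to the homotopy colimit $B(J)$. The cohomology sheaves of $B(J)$ are the
colimits of those of the $B(F_s)$. Therefore $B(J)\to K\otimes\CO$ is an
isomorphism.
\end{proof}

\begin{Cor}\label{dec}
For every $M'\in CHM(X)$, there is a finite decomposition
\[
M'\otimes\BU\;\cong\;\bigoplus_\alpha K_\alpha^\sharp
\]
of ind-objects of $\CH(X)$, where the $K_\alpha$ are shifts of simple objects of
$\CM(X)$, and $R(M')\cong\bigoplus_\alpha K_\alpha$.
\end{Cor}

\begin{proof}
Combine (N2) and Theorem~\ref{sharp}~(a).
\end{proof}

\begin{Rem}
(a)~If $B(M_U)$ is concentrated in one perverse degree $s$, then $B(J)$ has no
perverse cohomology in degrees $>s$, and in degree $s$ it is exactly the
intermediate extension. On such motives, $M_U\mapsto(j_{!*}R(M_U))^\sharp$ is a
functor, and it involves no choice of $M$ or $p$.

\noindent(b)~Suppose that $i^*j_*M_U$ is without weights $0$ and $1$. We may then
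take for $M$ the motive $j_{!*}M_U$ of \cite[Thm.~2.2, Def.~2.4]{W3}, for which
$i^*M$ is of weights $\le-1$. The object $N$ is pure of weight zero and a direct
factor of $R(i_*i^*M)$, so it vanishes. We may take $q=0$, and obtain
$J\cong j_{!*}M_U\otimes U_\infty$. Our construction thus extends that of
\cite{W3}.
\end{Rem}

Now assume that $X$ is projective. Write $IH^n$ for the $n$-th cohomology of
$a_*j_{!*}R(M_U)$, and write $H^n_!$ for \emph{interior cohomology}, that is, for
the image of $H^n(a_!M_U)\to H^n(a_*M_U)$.

\begin{Cor}\label{interior}
Let $S$ be one of $IH^n$ and $H^n_!$.

\noindent(a)~The conclusions of Corollary~\ref{image} hold for $S$.

\noindent(b)~The ind-object $(S[-n])^\sharp$ of $\CH(k)$ has cohomology
$S[-n]\otimes\CO$, and the ring $\End_{\CM(k)}(S)$ acts on it.

\noindent(c)~If $a_!M_U\to a_*M_U$ factors through a Chow motive $P$, then
$\bigoplus_n(H^n_![-n])^\sharp$ is a direct factor of $P\otimes\BU$.
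\end{Cor}

\begin{proof}
If $P$ is as in (c), then $H^n_!$ is a sub-quotient of $H^n(P)$ in $\CM(k)$,
hence a direct factor. By Theorem~\ref{sharp}~(a), this proves~(c). The Chow
motive $P=a_*M$ is such a motive, and $IH^n$ is a direct factor of $H^n(a_*M)$,
too. So Corollary~\ref{image} and Theorem~\ref{sharp}~(b) apply to $S$.
\end{proof}

\section{Criteria on absence of the factor}
\label{crit}

\begin{Thm}\label{kun}
(a)~The following are equivalent.
\begin{enumerate}
\item[(1)] $\CO=\Q$.
\item[(2)] For every smooth projective $Y$ over $k$, and every K\"unneth
projector $\pi^n$ of $Y$, there is a non-zero algebraic class $\phi$ on some
smooth projective variety over $k$, such that $\pi^n\times\phi$ is algebraic.
\end{enumerate}
In particular, the K\"unneth standard conjecture over $k$ implies that
$B(J)\cong j_{!*}B(M_U)$ in Theorem~\ref{limit}.

\noindent(b)~The unit $\one\to\BU$ is an isomorphism if and only if the Lefschetz
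standard conjecture holds over $k$.
\end{Thm}

\begin{proof}
(a): Assume (1). The class $\pi^n$ is motivated, hence the leading term of a
morphism $z:h(Y)\to h(Y)\otimes U_m$. Since $\CO=\Q$, the maps $H(z)$ and
$\pi^n\otimes H(\phi_m)$ agree after increasing $m$. This gives~(2).

Assume (2). The class $\pi^n\times\phi$ defines a morphism
$h(Y)\to h(Y)\otimes Q$ with kernel $\bigoplus_{m\ne n}H^m(Y)$. It follows that
$\bigoplus_{m\ne0}H^m(P)$ is definable for every Chow motive $P$. By observation
$(\dagger)$ in the proof of Theorem~\ref{U}, the space $\CO$ is concentrated in
degree zero.

(b): By Theorem~\ref{U}~(a), the unit is an isomorphism if and only if all
motivated classes are algebraic. By (N3), this follows from the algebraicity of
the Lefschetz involutions. It also implies it, since these involutions are
motivated.
\end{proof}

For an individual motive, the factor and the limit can sometimes both be dropped.
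The next criterion concerns a single motive over $k$. It puts no condition on the
stalks of $M$, unlike the hypothesis of Abelian type in \cite{W2}. Call an object
of $DM_c(k)$ \emph{Artin--Tate} if it lies in the thick sub-category generated by
the Tate twists of Artin motives.

\begin{Thm}\label{AT}
Let $M\in CHM(X)$, and assume that $C:=a_*\uHom(M,M)$ is Artin--Tate. Then every
motivated projector of $B(M)$ is the realization of an idempotent endomorphism
of $M$ in $CHM(X)$.
\end{Thm}

\begin{proof}
The motivic weight structure restricts to Artin--Tate motives, and the heart
consists of the finite sums $\bigoplus_mA_m\{m\}$, with $A_m$ Artin motives
\cite[Thm.~4.3.2, Prop.~5.2.2]{Bo}. We may thus choose the motive $C_0$ from the
proof of Proposition~\ref{rel} to be such a sum. Then
$\Hom(\one,C_0)=\Hom(\one,A_0)$. This space is finite-dimensional, and it is the
space of motivated classes in $H^0(C_0)$. By (i) and (ii) in that proof, the
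algebra $\End(M)=\Hom(\one,C)$ is finite-dimensional, and it maps onto the
algebra of motivated endomorphisms of $B(M)$. Idempotents lift along surjections
of finite-dimensional algebras.
\end{proof}

\section{Examples: toric complete intersections and Shimura varieties}
\label{ex}

\begin{Ex}
Let $V$ be a quasi-projective toric variety for a split torus $T$, for example an
affine space. Let $A_1,\ldots,A_r$ be non-empty finite sets of characters of $T$,
and put $S:=\prod_l\mathbb A^{A_l}$. For $b\in S(k)$, let $X_b$ be the closure in
$V$ of the sub-scheme
\[
\sum_{\chi\in A_l}b_{l,\chi}\,\chi=0\;,\qquad l=1,\ldots,r\;,
\]
of $T$. We claim that \emph{for $b$ in a dense open subset of $S$, there is a
Chow motive over $X_b$ which extends $\one_{X_b\cap T}$ and realizes to
$IC_{X_b}$}. The singularities of $X_b$ need not be isolated. The fibres of a
resolution involve complete intersections of arbitrary dimension and degree.

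Choose a smooth toric variety $\tilde V$, projective and birational over $V$, on
which the monomial maps $\psi_l:T\to\mathbb P^{|A_l|-1}$ extend. Put
\[
\mathcal Y:=\{(x,b)\in\tilde V\times S\;:\;\langle b_l,\psi_l(x)\rangle=0
\ \text{for all } l\}\;.
\]
This is a vector bundle over $\tilde V$, hence smooth. The morphism
$\pi:\mathcal Y\to V\times S$ is projective, so $M:=\pi_*\one_{\mathcal Y}$ is a
Chow motive. By base change and purity, $a_*\uHom(M,M)$ is a twist and shift of
the dual of $a_!\one_W$, where $W:=\mathcal Y\times_{V\times S}\mathcal Y$.

Let us show that $a_!\one_W$ is Artin--Tate. For $I\subset\{1,\ldots,r\}$, let
$D_I$ be the fibre square of the $T$-equivariant morphism
$\tilde V\to V\times\prod_{l\in I}\mathbb P^{|A_l|-1}$. For two orbits $O,O'$ in
$\tilde V$, the intersection of $D_I$ with $O\times O'$ is empty or a torsor
under a diagonalizable group. Over a finite extension of $k$, it becomes a
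disjoint union of split tori. By localization, $a_!\one_{D_I}$ is therefore
Artin--Tate. By descending induction on $I$, the same holds for
$D_I^\circ:=D_I\setminus\bigcup_{I'\supsetneq I}D_{I'}$. The schemes $D_I^\circ$
stratify $\tilde V\times_V\tilde V$, and over each of them, with its reduced
structure, $W$ is a vector bundle. So $a_!\one_W$ is Artin--Tate.

Over $T\times S$, the morphism $\pi$ is a closed immersion. Let $\mathcal X$ be
the image of $\pi$. By Theorem~\ref{AT}, there is a direct factor $M'$ of $M$
which realizes to $IC_{\mathcal X}$. It agrees with $M$ over $T\times S$, because
the endomorphism ring of $M$ over $T\times S$ is $\Q$. We now use generic
smoothness and generic topological triviality. For $b$ in a dense open subset of
$S$, the fibre $\mathcal Y_b$ is smooth, the fibre $\mathcal X_b$ is $X_b$, and
$IC_{\mathcal X}$ restricts to $IC_{X_b}$. The restriction of $M'$ to $X_b$ is
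then a direct factor of the Chow motive $\pi_{b*}\one_{\mathcal Y_b}$, and it has
the required properties.
\end{Ex}

\begin{Ex}
Let $U$ be a Shimura variety of $PEL$-type and neat level, and $X$ its
Baily--Borel compactification. Let $M_U$ be the Chow motive attached by Ancona
\cite{Anc} to a rational representation of the underlying group. We make no
regularity assumption. Weights $0$ and $1$ may then occur in the boundary
\cite[Sect.~5]{W3}, in which case the interior motive of \cite{W1} is not
defined.

The Hecke operators are induced by endomorphisms of $a_*M_U$ \cite{Ca}, and they
preserve interior cohomology. So the Hecke algebra maps to
$\End_{\CM(k)}(H^n_!)$. By Corollary~\ref{interior}, it acts, as an algebra, on
the ind-motive $(H^n_![-n])^\sharp$, whose cohomology is $H^n_![-n]\otimes\CO$.
This holds in each degree $n$ separately. Moreover, by Corollary~\ref{image},
every direct factor of $H^n_!$ cut out by Hecke operators is the image of an
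algebraic correspondence between smooth projective varieties.
\end{Ex}

Theorem~\ref{kun} isolates a consequence of the standard conjectures which would
remove the factor from the realizations of all the limits constructed here.

\begin{Ques}
Is $\CO=\Q$? Equivalently, is $H^n(Y)$ a definable subspace of $H(Y)$, for every
smooth projective variety $Y$ and every $n$?
\end{Ques}

\end{document}
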